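\documentclass[]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{\Large Singular spherical varieties with nef tangent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
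We prove that if a projective spherical variety has nef tangent sheaf, then its automorphism group is transitive on its smooth locus. No condition beyond normality is imposed on the singularities.
\end{abstract}

\section{\normalsize Introduction}

All varieties are complex. By Mori's theorem \cite{Mo79}, a projective manifold whose tangent bundle is ample is a projective space. When ampleness is weakened to nefness, the structure theorem of Demailly, Peternell and Schneider \cite{DPS94} leaves only the Fano case to be understood. For that case Campana and Peternell \cite{CP91} proposed the following answer.

\begin{conj}[Campana--Peternell]\label{conj CP}
A Fano manifold with nef tangent bundle is homogeneous.
\end{conj}

The conjecture was established up to dimension five (see Kanemitsu \cite{Ka17} and the references there). Li \cite{Li15} proved it for smooth horospherical varieties, by reducing to Picard number one and examining Pasquier's list. Very recently Jiang and Li \cite{JL26} have announced a proof in all dimensions. These works use smooth contractions and smooth families of rational curves, and they concern smooth varieties only.

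The question makes sense for singular varieties too. A normal variety $X$ has a tangent sheaf $T_X=\mathcal{D}er(\cO_X)$, and one can ask whether its nefness forces $X$ to be as homogeneous as its singularities allow. We use the following notion of nefness.

\begin{defi}\label{def nef}
Let $\cT$ be a torsion free coherent sheaf on a projective variety $X$. Take a projective birational morphism $\pi:X'\to X$ such that $\pi^{\flat}\cT:=\pi^{*}\cT/\text{torsion}$ is locally free. We call $\cT$ \emph{nef} if the vector bundle $\pi^{\flat}\cT$ is nef. This does not depend on $\pi$.
\end{defi}

This condition holds whenever $\cO(1)$ is nef on $\operatorname{Proj}\operatorname{Sym}\cT$, so our theorem also applies with that stronger definition. We answer the question for all spherical varieties. This class contains the toric and the horospherical varieties, the symmetric varieties, the equivariant compactifications of reductive groups and the determinantal varieties.

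\begin{thm}\label{thm main}
Let $X$ be a projective spherical variety, possibly singular. If $T_X$ is nef, then $\Aut^{0}(X)$ acts transitively on the smooth locus of $X$.
\end{thm}

In fact we determine all the orbits, and we allow a boundary. For a reduced Weil divisor $D$ on $X$, let $T_X(-\log D)$ be the sheaf of derivations preserving the ideal of $D$.

\begin{thm}\label{thm precise}
Let $X$ be a projective spherical $G$-variety, and let $D$ be a reduced $G$-stable divisor, possibly zero. Set $\cT=T_X(-\log D)$ and $A=\Aut^{0}(X,D)$. The following are equivalent.

$(i)$ The sheaf $\cT$ is nef.

$(ii)$ There are an $A$-equivariant projective resolution $\pi:X'\to X$ and a simple normal crossing divisor $D'$ on $X'$ such that $\pi^{\flat}\cT=T_{X'}(-\log D')$ and this bundle is generated by the Lie algebra of $A$.

When these conditions hold, the tangent space of the orbit $A\cdot x$ at any point $x\in X$ consists of the values at $x$ of all local sections of $\cT$. In particular, $X_{\rm reg}\setminus D$ is a single $A$-orbit.
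\end{thm}

For smooth $X$, Theorem \ref{thm main} says that $X$ is a rational homogeneous space. This contains the theorem of \cite{Li15}, and it also follows from \cite{JL26}. What is new is the singular case, which has many nonhomogeneous examples (Example \ref{exam nef}). Our proof treats both cases together, and it uses neither \cite{JL26} nor any classification. It does use sphericity: we do not know whether Theorem \ref{thm main} holds for every normal rationally connected projective variety.

The main task is to construct vector fields that move a given $G$-stable subvariety. For regular varieties this was done by Bien and Brion \cite{BB96}, and for quasi-regular varieties by Pasquier and Perrin \cite{PP10}, by means of a vanishing theorem of Knop. In those settings the components of the boundary are smooth, which fails in general. We work on the projectivized tangent bundle instead, and apply the Kawamata--Shokurov technique from the proof of the base point free theorem (see \cite[Chapter 3]{KM98}). That technique needs bigness, which is not assumed and can fail. The missing positivity comes from the general fibers of the logarithmic moment map, which are toric varieties. This description of the fibers goes back to Knop \cite{Kn90}\cite{Kn94}.

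The paper is organized as follows. In Section \ref{sec reduction} we reduce Theorem \ref{thm precise} to a statement about poles of vector fields along $A$-stable divisors. In Section \ref{sec moment} we study the moment map and the divisors that dominate its image. In Section \ref{sec extension} we extend sections from one such divisor and finish the proof.

\medskip

\textbf{\normalsize Notations and Conventions.} Throughout, $G$ is a connected reductive group with Lie algebra $\fg$. A spherical $G$-variety is a normal $G$-variety on which a Borel subgroup has a dense orbit. We write $n=\dim X\geq 1$, and $O$ for the open $G$-orbit. Sheaves such as $\pi^{\flat}\cT$ are regarded as subsheaves of the sheaf of rational vector fields.

For a vector bundle $\cE$, $\PP(\cE)$ is the space of its one-dimensional quotients. We use additive notation for line bundles when they are combined with divisors. A stratum of a simple normal crossing (snc) divisor is an irreducible component of an intersection of one or more of its components. Equivariant resolutions and log resolutions exist by \cite[Chapter 3]{Ko07}. For singularities of pairs we follow \cite{KM98}.

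\section{\normalsize Tangent sheaves of spherical varieties}\label{sec reduction}

\subsection{\normalsize Toroidal embeddings}

The next lemma contains all that we need from the theory of spherical varieties. See \cite[Section 2]{BB96} and \cite[Sections 29 and 30]{Ti11}.

\begin{lem}\label{lem toroidal}
Every projective spherical $G$-variety is the image of a smooth projective $G$-variety $Y$ under an equivariant birational morphism, where $Y$ has the following properties.

$(a)$ The complement $\partial Y=Y\setminus O$ is an snc divisor.

$(b)$ The bundle $\cS=T_Y(-\log\partial Y)$ is generated by $\fg$.
\end{lem}

We call such a variety $Y$ a smooth toroidal embedding. By $(b)$, the closures of the $G$-orbits in $\partial Y$ are exactly the strata of $\partial Y$. A maximal torus of $G$ has finitely many fixed points in each orbit. Hence a general one-parameter subgroup of this torus has finitely many fixed points in $Y$.

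\begin{exam}\label{exam nef}
Derivations preserve the ideal of the singular locus, and then the ideals of the iterated singular loci \cite{Se67}. So they lift to the blow-ups of these loci as vector fields tangent to the exceptional divisors. This gives singular varieties with nef tangent sheaves.

$(i)$ Let $X$ be the projective variety of $a\times b$ matrices of rank at most $k$, where $2\leq k<\min\{a,b\}$. Blowing up the loci of rank $1,\ldots,k-1$ successively gives the variety of complete collineations of rank $k$, which is a smooth toroidal embedding $\pi:Y\to X$. Thus $\pi^{\flat}T_X\subseteq\cS$, and equality holds by Lemma \ref{lem toroidal}$(b)$.

$(ii)$ Let $X$ be a singular projective cone over a rational homogeneous space embedded by a complete linear system. Let $\pi:X'\to X$ be the blow-up of the vertex, with exceptional divisor $D'$. The automorphisms of the base, the dilations and the translations along the rulings generate $T_{X'}(-\log D')$. Hence this bundle equals $\pi^{\flat}T_X$.
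\end{exam}

\begin{rmk}
For varieties with quotient singularities, Definition \ref{def nef} differs from nefness of the orbifold tangent bundle, and Theorem \ref{thm main} would be false with the latter. The weighted projective plane $\PP(3,4,5)$ has ample orbifold tangent bundle, while its connected automorphism group is a torus.
\end{rmk}

\subsection{\normalsize Reduction to invariant divisors}\label{subsec reduction}

Let $X,D,\cT,A$ be as in Theorem \ref{thm precise}. The sheaf $\cT$ is reflexive, and the Lie algebra of $A$ is $\fa=H^{0}(X,\cT)$. Since $G$ acts through $A$, the group $A$ has an open orbit, which lies in $X_{\rm reg}\setminus D$.

Over this orbit the tangent bundle is a rank $n$ quotient of $\cT$ and of $\fa\otimes\cO_X$. Take the closure of the orbit in the fiber product of the two corresponding Grassmannians, and then an equivariant log resolution. We obtain an $A$-equivariant projective resolution $\pi:X'\to X$ with the following properties:
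\begin{itemize}
\item the complement $D'$ of the open $A$-orbit is an snc divisor;
\item the sheaf $\cE=\pi^{\flat}\cT$ is locally free;
\item the subsheaf $\cG\subseteq\cE$ generated by $\fa$ is locally free.
\end{itemize}
Apply Lemma \ref{lem toroidal} to $X'$, and fix a smooth toroidal embedding $Y\to X'$. We keep the letters $\cG$ and $\cE$ for the pull-backs to $Y$. Since $\cS$ is generated by $\fg$, we have inclusions
\begin{equation}\label{eq three bundles}
\cS\subseteq\cG\subseteq\cE
\end{equation}
of vector bundles of rank $n$ on $Y$. All three restrict to $T_O$ on $O$.

Let $C$ be a component of $D'$. The morphism $Y\to X'$ is an isomorphism over the generic point of $C$, so we may regard $C$ as a component of $\partial Y$. The vector fields in $\fa$ are tangent to $C$. Hence
\begin{equation}\label{eq S=G}
\cS=\cG=T_{X'}(-\log D')\quad\text{at the generic point of } C.
\end{equation}
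Let $m(C)\geq 0$ be the least integer $m$ such that $\cE\subseteq\cS(mC)$ at this point.

\begin{prop}\label{prop reduction}
Assume that $m(C)=0$ for every component $C$ of $D'$. Then condition $(ii)$ of Theorem \ref{thm precise} holds, and so do its assertions on orbits.
\end{prop}

\begin{proof}
The locally free sheaves $\cG$, $\cE$ and $T_{X'}(-\log D')$ on $X'$ agree on the open $A$-orbit. By (\ref{eq three bundles}), (\ref{eq S=G}) and the assumption, they agree at the generic points of $D'$. So they agree in codimension one, and hence everywhere. This is $(ii)$.

Let $\delta$ be a section of $\cT$ near $x\in X$, and take $y\in\pi^{-1}(x)$. Since $\cG=\cE$, some $v\in\fa$ has the same value as $\delta$ in the fiber of $\cE$ at $y$. Since $\cE\subseteq T_{X'}$, the difference $\delta-v$ is a regular vector field near $y$ that vanishes at $y$. Thus $(\delta f)(x)=(vf)(x)$ for all $f\in\cO_{X,x}$. This proves the assertion on tangent spaces. In particular, every orbit in the connected variety $X_{\rm reg}\setminus D$ is open, so there is only one.
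\end{proof}

\section{\normalsize Fibers of the logarithmic moment map}\label{sec moment}

In this section $Y$ is any smooth toroidal embedding. Let $\partial\subseteq\PP(\cS)$ be the preimage of $\partial Y$, and let $M$ be the tautological line bundle on $\PP(\cS)$. Since $\det\cS=-K_Y-\partial Y$, we have
\begin{equation}\label{eq canonical}
K_{\PP(\cS)}+\partial+nM\sim 0 .
\end{equation}
More precisely, the trivialization of $K_O\otimes\det T_O$ gives a nowhere vanishing section $\omega$ of $K_{\PP(T_O)}\otimes\cO(n)$. As a rational section of $K_{\PP(\cS)}+nM$, it has divisor $-\partial$.

Let $\Sigma$ be the total space of $\cS^{\vee}$. By Lemma \ref{lem toroidal}$(b)$, it is a subbundle of $Y\times\fg^{*}$. The projection $\Phi:\Sigma\to\fg^{*}$ is proper, and it restricts to the moment map on $T^{*}O$. Its projectivization is a surjective morphism
\[
\phi:\PP(\cS)\to V\subseteq\PP(\fg),\qquad M=\phi^{*}\cO_V(1).
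\]
For $\eta\neq 0$, the fiber $\phi^{-1}([\eta])$ is identified with $\Phi^{-1}(\eta)$. The following proposition is essentially due to Knop \cite{Kn90}\cite{Kn94}. We prove it in the form that we need.

\begin{prop}\label{prop fibers}
$(a)$ Every stratum of $\partial$ dominates $V$.

$(b)$ Let $[\eta]\in V$ be general, let $K$ be the identity component of the stabilizer $G_\eta$, and let $F$ be a connected component of $\phi^{-1}([\eta])$. Then $K$ acts on $F$ through a torus, and $F$ is a smooth projective toric variety with open orbit $F\setminus\partial$.
\end{prop}

\begin{proof}
Step 1. We compute the dimension of $\Phi(\Sigma)$.

Let $Z=G\cdot z\cong G/P$ be a closed orbit in $Y$, of codimension $r$. The kernel of $\cS_z\to T_zZ$ is spanned by $t_1\partial_{t_1},\ldots,t_r\partial_{t_r}$, where the $t_i$ are local equations of the components of $\partial Y$ through $z$. The Lie algebra $\fp$ maps onto this kernel, through its characters on the $r$ normal lines. Identify $\fg^{*}$ with $\fg$ by a nondegenerate invariant form. Then
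\[
\cS_z^{\vee}=\mathfrak{c}\oplus\fp_u,
\]
where $\fp_u$ is the Lie algebra of the unipotent radical of $P$, and $\mathfrak{c}$ is an $r$-dimensional subspace of the center of a Levi subalgebra of $\fp$.

Every $G$-invariant polynomial $f$ on $\fg$ satisfies $f(c+u)=f(c)$ for $c\in\mathfrak{c}$ and $u\in\fp_u$. This has two consequences. First, $\Phi(\Sigma|_Z)$ carries $r$ algebraically independent invariant polynomials. Second, the points of $\Sigma|_Z$ with nilpotent image are exactly those of $T^{*}Z=G\times^{P}\fp_u$. The map $G\times^{P}\fp_u\to\fg$ is generically finite onto its image \cite{Ri74}. Hence the same is true of $\Phi$ on $\Sigma|_Z$, and $\dim\Phi(\Sigma|_Z)=2n-r$.

For $\xi\in T^{*}O$, the image of $d\Phi_\xi$ is the annihilator of the isotropy algebra $\fg_\xi$, as for any moment map. In particular,
\begin{equation}\label{eq rank}
\operatorname{rank}d\Phi_\xi=\dim(G\cdot\xi).
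\end{equation}
The $r$ invariant polynomials above are also independent on $\Phi(\Sigma)$, and hence on $T^{*}O$. So $\dim(G\cdot\xi)\leq 2n-r$, and (\ref{eq rank}) gives $\dim\Phi(\Sigma)\leq 2n-r$. Therefore
\[
\Phi(\Sigma)=\Phi(\Sigma|_Z),\qquad \dim\Phi(\Sigma)=2n-r .
\]
Every stratum of $\partial Y$ contains a closed orbit, so $(a)$ follows.

\medskip

Step 2. We show that $F\setminus\partial$ is a $K$-orbit.

By generic smoothness, $F$ is smooth of dimension $r$, the divisor $\partial F=\partial|_F$ is snc, and the image of $d\Phi_\xi$ is $T_\eta\Phi(\Sigma)$ for every $\xi\in F\setminus\partial$. For such $\xi$ we have $\dim(G\cdot\xi)=2n-r$ by (\ref{eq rank}). The $r$ independent invariants on $\Phi(\Sigma)$ give $\dim(G\cdot\eta)\leq 2n-2r$. Hence $\dim(K\cdot\xi)\geq r$. Thus all $K$-orbits in $F\setminus\partial$ are open, and $F\setminus\partial$ is a single orbit.

Moreover, $\fg_\xi$ is the annihilator of $T_\eta\Phi(\Sigma)$, so it does not depend on $\xi\in F\setminus\partial$. Hence it acts trivially on $F$, and the image $\overline{K}$ of $K$ in $\Aut(F)$ has dimension $r$.

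\medskip

Step 3. We show that $\overline{K}$ is a torus.

By (\ref{eq canonical}) and adjunction, $K_F+\partial F\sim 0$. A basis of the Lie algebra of $\overline{K}$ gives $r$ sections of $T_F(-\log\partial F)$. Their wedge product is a nonzero section of a trivial line bundle, so they form a frame.

By Step 1, $\PP(\cS|_Z)$ maps onto $V$. For dimension reasons it also maps onto the Stein factorization of $\phi$, so it meets $F$. A point of the intersection is a zero-dimensional stratum of $\partial F$ (we may assume $r>0$), and is therefore fixed by $\overline{K}$. The frame condition at this point says that the characters of $\overline{K}$ on the $r$ normal lines define an isogeny $\overline{K}\to(\mathbb{C}^{*})^{r}$. Hence $\overline{K}$ is a torus.
\end{proof}

Now let $W\to\PP(\cS)$ be a $G$-equivariant birational morphism from a smooth projective variety. Assume that it is an isomorphism over $\PP(T_O)$ and that $\partial W=W\setminus\PP(T_O)$ is an snc divisor. We write $M$ also for its pull-back to $W$. A subvariety of $W$ is called \emph{horizontal} if it dominates $V$, and \emph{vertical} otherwise. Let $\Gamma=\sum_i\Gamma_i$ be the sum of the horizontal components of $\partial W$.

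\begin{prop}\label{prop horizontal}
$(a)$ As a rational section of $K_W+nM$, the form $\omega$ has divisor $E-\Gamma$, where $E$ is an effective divisor with vertical components. In particular,
\begin{equation}\label{eq canonical W}
K_W+\Gamma+nM\sim E .
\end{equation}

$(b)$ Every stratum of $\Gamma$ is horizontal.

$(c)$ There is a $\mathbb{Q}$-divisor $N=\sum_i n_i\Gamma_i$, with all $n_i>0$, that is ample on the generic fiber of $W\to V$.

$(d)$ For every such $N$, there are a rational number $t>0$, an ample $\mathbb{Q}$-divisor $Q$, and an effective $\mathbb{Q}$-divisor $R$ containing no stratum of $\Gamma$, such that
\[
tM+N\sim_{\mathbb{Q}}Q+R .
\]
\end{prop}

\begin{proof}
The divisor of $\omega$ is supported on $\partial W$. Its coefficients are the discrepancies with respect to the snc pair $(\PP(\cS),\partial)$, so they are integers $\geq-1$. A divisor with discrepancy $-1$ has a stratum of $\partial$ as its center, so it is horizontal by Proposition \ref{prop fibers}$(a)$.

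Conversely, let $F$ be as in Proposition \ref{prop fibers}$(b)$, and let $F'$ be its preimage in $W$. By equivariance, $F'$ is a smooth projective toric variety with toric boundary $\Gamma|_{F'}$, and $F'\to F$ is a toric birational morphism. Hence $K_{F'}+\Gamma|_{F'}$ is the pull-back of $K_F+\partial F$. So every $\Gamma_i$ has discrepancy $-1$. This proves $(a)$.

Since $\partial W$ is snc, no stratum of $\Gamma$ lies in the support of $E$. Blowing up a stratum of $\Gamma$ therefore gives a divisor of discrepancy $-1$. So this stratum maps onto a stratum of $\partial$, and $(b)$ follows.

A projective toric variety carries an effective ample divisor whose support is the whole toric boundary. After a Galois base change over an open subset of $V$, such a divisor on a general fiber spreads out to a divisor supported on $\Gamma$, which is ample on the generic fiber. The sum of its Galois conjugates descends to a divisor $N$ as in $(c)$.

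For $(d)$, let $V^{0}\subseteq V$ be a dense affine open set over which $N$ is ample, and fix an ample divisor $Q_0$ on $W$. For $k$ large and divisible, $kN-Q_0$ is relatively generated over $V^{0}$. Its direct image on $V$ becomes globally generated after twisting by $\cO_V(l)$ with $l\gg0$. So $|lM+kN-Q_0|$ has no base point over $V^{0}$. By $(b)$, a general member $R_0$ contains no stratum of $\Gamma$. Take $t=l/k$, $Q=Q_0/k$ and $R=R_0/k$.
\end{proof}

\section{\normalsize Construction of vector fields}\label{sec extension}

We return to the setting of Subsection \ref{subsec reduction}. Let $W$ be a $G$-equivariant log resolution of the closure of $\PP(T_O)$ in
\[
\PP(\cS)\times_Y\PP(\cG)\times_Y\PP(\cE),
\]
chosen to be an isomorphism over $\PP(T_O)$. Then Proposition \ref{prop horizontal} applies to $W$, and we keep its notation.

Let $M$, $L'$ and $L$ be the pull-backs to $W$ of the three tautological line bundles. A rational vector field on $O$ defines a rational section of $\cO(1)$ on $\PP(T_O)$. In these terms, $M$, $L'$ and $L$ are the invertible sheaves generated by the local sections of $\cS$, $\cG$ and $\cE$ respectively. By (\ref{eq three bundles}),
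\[
M\subseteq L'\subseteq L,\qquad L'=L(-H),
\]
where $H$ is an effective divisor supported on $\partial W$. The bundles $M$ and $L'$ are globally generated, by $\fg$ and by $\fa$. The bundle $L$ is nef when $\cT$ is nef. Our goal is the following statement.

\begin{prop}\label{prop key}
If $\cT$ is nef, then $H$ has no horizontal component.
\end{prop}

We need two lemmas. The first says that poles along $E$ do no harm.

\begin{lem}\label{lem poles}
The inclusion $\fa\subseteq H^{0}(W,L+E)$ is an equality.
\end{lem}

\begin{proof}
Since $X$ is normal, there is an open set $U\subseteq X$, with complement of codimension at least two, over which $Y\to X$ is an isomorphism and $D$ is smooth. On $U$ we have $\cE=T_U(-\log D)$. Let $W_U\subseteq W$ be the preimage of $U$. We claim that $E|_{W_U}$ is exceptional for the proper birational morphism $W_U\to\PP(\cE|_U)$.

Let $J$ be a prime divisor of $W_U$ that is not exceptional. As in (\ref{eq canonical}), the divisor of $\omega$, regarded as a rational section of $K_{\PP(\cE|_U)}\otimes\cO(n)$, is minus the preimage of $D$. So $\omega$ has order $\leq0$ along $J$ as a section of $K_W+nL$. Since $M\subseteq L$, it also has order $\leq 0$ along $J$ as a section of $K_W+nM$. By Proposition \ref{prop horizontal}$(a)$, $J$ is not a component of $E$. This proves the claim.

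A section of $L+E$ therefore defines a regular section of $\cO(1)$ on $\PP(\cE|_U)$, that is, a section of $\cT$ on $U$. It extends to $X$ because $\cT$ is reflexive.
\end{proof}

The second lemma provides sections to be extended.

\begin{lem}\label{lem nonvanishing}
If $\cT$ is nef, then $H^{0}(\Gamma_i,L)\neq0$ for every $i$.
\end{lem}

\begin{proof}
The variety $\Gamma_i$ is smooth, projective and $G$-stable, and $L$ is $G$-linearized. Choose a one-parameter subgroup $\lambda$ of $G$ with finitely many fixed points in $Y$. By Bia\l ynicki-Birula's theorem \cite{Bi73}, there is a component $S$ of the fixed locus of $\lambda$ in $\Gamma_i$ whose attracting set $S^{+}$ is open in $\Gamma_i$. Moreover, $S^{+}$ is the relative spectrum of a nonnegatively graded $\cO_S$-algebra with degree zero part $\cO_S$.

Let $\mathcal{L}$ be any linearized line bundle on $\Gamma_i$. Then $\lambda$ acts on $\mathcal{L}|_S$ by a single weight. By the description of $S^{+}$, every section $s$ of $\mathcal{L}|_S$ extends uniquely to a section $\tilde{s}$ of $\mathcal{L}|_{S^{+}}$ of that weight. The extension is compatible with products.

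The connected variety $S$ maps to a single fixed point $y\in Y$. Thus $L|_S$ is a quotient of $\cE_y\otimes\cO_S$, and it has a nonzero section $s$. We show that $\tilde{s}$ has no pole on $\Gamma_i$.

Take a linearized very ample line bundle $L_0$ on $\Gamma_i$ and a nonzero section $s_0$ of $L_0|_S$. For each $k\geq1$ the bundle $kL+L_0$ is ample, because $L$ is nef. By Serre vanishing, $(s^{k}s_0)^{l}$ extends to $\Gamma_i$ for $l\gg0$. The component of this extension of the appropriate weight is again an extension, so it agrees with $(\tilde{s}^{k}\tilde{s}_0)^{l}$ on $S^{+}$. Hence, for every prime divisor $J$ of $\Gamma_i$,
\[
k\ord_J(\tilde{s})+\ord_J(\tilde{s}_0)\geq0\qquad\text{for all }k\geq1 .
\]
It follows that $\ord_J(\tilde{s})\geq0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop key}]
Write $H=\sum_i h_i\Gamma_i+H_v$, where the components of $H_v$ are vertical. Suppose that some $h_i$ is positive.

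\medskip

Step 1. We single out one component of $\Gamma$.

Take $N=\sum_i n_i\Gamma_i$ as in Proposition \ref{prop horizontal}$(c)$. The conditions on the $n_i$ are open, so we may assume that the ratios $n_i/h_i$ with $h_i>0$ are pairwise distinct. Let $c$ be the smallest ratio, and let it be attained at $i=0$. Then
\begin{equation}\label{eq ratio}
h_0>0,\qquad n_0-ch_0=0,\qquad n_i-ch_i>0\ \text{ for all } i\neq0 .
\end{equation}
Take $t$, $Q$, $R$ as in Proposition \ref{prop horizontal}$(d)$, and set $R'=cH_v+R$. For a small rational number $\epsilon>0$, define
\begin{align*}
\Delta&=\Gamma-\Gamma_0-\epsilon N+\epsilon cH+\epsilon R\\
&=\sum_{i\neq0}\bigl(1-\epsilon(n_i-ch_i)\bigr)\Gamma_i+\epsilon R' .
\end{align*}
This divisor is effective when $\epsilon$ is small.

By Proposition \ref{prop horizontal}$(b)(d)$, the divisor $R'$ contains no stratum of $\Gamma$. So $(W,\Gamma+\epsilon_0R')$ is log canonical for some $\epsilon_0>0$. Since $W$ is smooth, the pair $(W,(1-\theta)(\Gamma+\epsilon_0R'))$ is klt for all $0<\theta<1$. Let $\epsilon<\epsilon_0$. By (\ref{eq ratio}), we have $\Delta\leq(1-\theta)(\Gamma+\epsilon_0R')$ for some $\theta>0$. Hence $(W,\Delta)$ is klt.

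\medskip

Step 2. We extend sections from $\Gamma_0$.

By (\ref{eq canonical W}) and the relations $H\sim L-L'$ and $N-R\sim_{\mathbb{Q}}Q-tM$, we have
\begin{align*}
(L+E-\Gamma_0)-(K_W+\Delta)
&\sim_{\mathbb{Q}}L+nM+\epsilon N-\epsilon cH-\epsilon R\\
&\sim_{\mathbb{Q}}(1-\epsilon c)L+\epsilon cL'+(n-\epsilon t)M+\epsilon Q .
\end{align*}
Here $L$, $L'$, $M$ are nef and $Q$ is ample. So this class is ample for small $\epsilon$. The Kawamata--Viehweg vanishing theorem for klt pairs \cite[Theorem 2.70]{KM98} gives $H^{1}(W,L+E-\Gamma_0)=0$. Thus the restriction map
\[
H^{0}(W,L+E)\longrightarrow H^{0}(\Gamma_0,L+E)
\]
is surjective.

The divisor $E$ is effective and does not contain $\Gamma_0$. So the target is nonzero by Lemma \ref{lem nonvanishing}. On the other hand, the source equals $\fa$ by Lemma \ref{lem poles}. Every element of $\fa$ is a section of $L'=L(-H)$, and $h_0>0$, so it restricts to zero on $\Gamma_0$. This is a contradiction.
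\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorems \ref{thm main} and \ref{thm precise}]
A globally generated bundle is nef, so $(ii)$ implies $(i)$.

Conversely, assume that $\cT$ is nef, and let $C$ be a component of $D'$. Let $\Gamma_C\subseteq W$ be the strict transform of $\PP(\cS|_C)$. It is horizontal by Proposition \ref{prop fibers}$(a)$. By (\ref{eq S=G}), we have $L'=M$ at the generic point of $\Gamma_C$.

A local section of $\cS$ that does not vanish identically on $C$ generates $M$ at this point. So the pole order along $C$ of a rational section of $\cS$ equals its pole order along $\Gamma_C$ as a section of $M$. Applying this to local generators of $\cE$, we see that the coefficient of $\Gamma_C$ in $H$ is $m(C)$. By Proposition \ref{prop key}, $m(C)=0$.

Proposition \ref{prop reduction} now gives $(ii)$ and the assertions on orbits. This proves Theorem \ref{thm precise}, and Theorem \ref{thm main} is the case $D=0$.
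\end{proof}

\end{document}
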